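# SINKS OF REAL POLYNOMIAL VECTOR FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the maximal number of sinks of a polynomial vector field of degree $d\ge2$ on $\mathbb R^n$ is asymptotic to $d^n/2$ as $n+d\to\infty$. It equals $d^n/2$ when $n$ is odd and $d$ is even. For odd $d$ and $n\ge3$ we determine it to within $d^{n-2}$: the Petrovskii–Oleinik–Khovanskii bound is sharp for sinks up to its second term.

We deduce the corresponding maxima for higher-order Lotka–Volterra systems and for multiplayer games.

## Puits des champs de vecteurs polynomiaux réels

**Résumé.** Le nombre maximal de puits d'un champ de vecteurs polynomial de degré $d\ge2$ sur $\mathbb R^n$ est équivalent à $d^n/2$. Nous le calculons exactement pour $n$ impair et $d$ pair, et à $d^{n-2}$ près pour $d$ impair et $n\ge3$.

*Mathematics Subject Classification.* 14P25, 34D20, 37C25.

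## 1. Introduction

By Bézout's theorem, a polynomial vector field of degree $d$ on $\mathbb R^n$ has at most $d^n$ nondegenerate singular points. This article is concerned with how many of them can be attracting.

Let $V=(V_1,\dots,V_n)$ be a real polynomial vector field with $\deg V_i\le d_i$, where $d_i\ge1$. A singular point is *hyperbolic of type $k$* if its linearization has $k$ eigenvalues with positive real part and $n-k$ with negative real part. *Sinks* are the points of type $0$, and *sources* are those of type $n$. We write $m_k(V)$ for the number of points of type $k$. Put
$$\mu=d_1\cdots d_n,\qquad s=\sum(d_i-1),\qquad B=\{a\in\mathbb Z^n:0\le a_i<d_i\},$$
$$\Pi=\#\{a\in B:2|a|=s\},\qquad\text{where } |a|=\sum a_i .$$
The Petrovskii number $\Pi$ vanishes if $s$ is odd. When all the $d_i$ equal $d$, we denote the maximum of $m_0(V)$ by $S(n,d)$.

The parity of the type is read from the sign of the Jacobian. The distribution of these signs is known from the work of Petrovskii and Oleinik [PO], Arnold [Ar] and Khovanskii [Kh], and it gives $m_k\le(\mu+\Pi)/2$. In the plane, the finer distribution into saddles, sinks and sources was studied by Itenberg and Shustin [IS].

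In higher dimension, the sign of the Jacobian is only one of $n$ conditions for stability. Products of fields on the line have at most $\lceil d/2\rceil^n$ sinks, and products of planar fields have at most $(d(d+1)/2)^{n/2}$. Both fall short of the upper bound by a factor exponential in $n$. We know of no earlier construction that closes this gap.

**(1.1) Theorem.** *For all $d_1,\dots,d_n$ and $0\le k\le n$,*
$$\lceil\mu/2\rceil\ \le\ \max_V m_k(V)\ \le\ (\mu+\Pi)/2 .$$
*In particular, the maximum is exactly $\mu/2$ if $s$ is odd.*

**(1.2) Theorem.** *If $n\ge3$ and $d\ge3$ is odd, then*
$$\frac{d^n+\Pi}{2}-d^{n-2}\ \le\ S(n,d)\ \le\ \frac{d^n+\Pi}{2}.$$

For example, a quadratic field in odd dimension $n$ can have $2^{n-1}$ sinks and no more. In three-space,
$$S(3,d)=\tfrac12d^3\quad(d\text{ even}),\qquad S(3,d)=\tfrac12d^3+\tfrac38d^2+O(d)\quad(d\text{ odd}).$$

For fields pointing into a cube, we obtain the exact maximum in all degrees, corollary 3.4. Every limiting distribution of types allowed by the Morse inequalities and Bézout's theorem occurs, theorem 3.6. On the other hand, not every distribution allowed by the signs of the Jacobian occurs, corollary 2.4.

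The exact value of $S(n,d)$ is not determined here when $n(d-1)$ is even. If $n$ and $d$ are both even, we obtain only its leading term. Our fields are not gradients, and we make no claim about local minima of polynomials.

The restrictions in section 2 use the classical Euler–Jacobi method, as in [Kh]. The constructions use two known ideas. One is stabilization by separation of time scales, due to Fisher and Fuller [FF]. The other is the alternation of stable and unstable equilibria along an attracting curve, cf. e.g. [FRW]. What we add is a way to use them without losing any of the $\mu$ singular points, and then a change of projective chart that recovers the term $\Pi$.

## 2. Restrictions on singular points

Let $J=\det(\partial V_i/\partial x_j)$. At a point of type $k$, the sign of $J$ is $(-1)^{n-k}$.

We call $V$ *generic* if it has $\mu$ distinct complex zeros and the homogeneous parts of degree $d_i$ of the $V_i$ have no common zero in $\mathbb C^n\setminus\{0\}$. Generic fields are dense, and hyperbolic points persist under perturbation. It is therefore enough to prove upper bounds for generic fields.

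**(2.1) Theorem.** *(Euler–Jacobi) Let $V$ be generic, with set of complex zeros $Z$. If $\deg f<s$, then*
$$\sum_{z\in Z}\frac{f(z)}{J(z)}=0 .$$

Cf. [GH], chapter 5.

**(2.2) Lemma.** *Let $V$ be generic and let $A$ be a set of real zeros of $V$. Suppose that $\varphi$ is a real polynomial of degree at most $r$ with $\varphi/J>0$ on $A$. Then*
$$\#A\le\mu-N(r),\qquad\text{where } N(r)=\#\{a\in B:2|a|+r<s\}.$$

*Proof.* Let $I$ be the ideal of $Z$. The ideal of leading forms of $I$ has colength $\mu$. It contains the leading forms of the $V_i$, which are a regular sequence and generate an ideal of the same colength. So these two ideals are equal, and the quotient has Hilbert series $\prod(1+t+\dots+t^{d_i-1})$.

It follows that the real polynomials $q$ with $2\deg q+r<s$ restrict to a space of dimension $N(r)$ of functions on $Z$. The set $Z\setminus A$ is stable under conjugation, so vanishing on it imposes at most $\mu-\#A$ real linear conditions. If $\mu-\#A<N(r)$, some such $q$ vanishes on $Z\setminus A$ but not on all of $A$. Then $\sum_Z\varphi q^2/J>0$, which contradicts theorem 2.1. ∎

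**(2.3) Corollary.** *(Petrovskii–Oleinik, Khovanskii) At most $(\mu+\Pi)/2$ nondegenerate real zeros of $V$ have a Jacobian of given sign.*

*Proof.* Take $\varphi=\pm1$. The symmetry $a_i\mapsto d_i-1-a_i$ gives $N(0)=(\mu-\Pi)/2$. ∎

This proves the upper bounds in theorems 1.1 and 1.2.**(2.4) Corollary.** *If $n$ is odd and all the $d_i$ equal $d$, then $m_0+m_n\le d^n-N(d-1)$. For $n=3$,*
$$m_0+m_3\le\frac{5d^3+d}{6}.$$

*Proof.* Take $\varphi=\operatorname{div}V$. Both $\varphi$ and $J$ are negative at a sink and positive at a source. For $n=3$, the number $N(d-1)$ counts the $a$ with $|a|\le d-2$, and there are $\binom{d+1}3$ of them. ∎

## 3. Cyclic vector fields

**(3.1) Lemma.** *Let $A_0$ be a real square matrix with $0$ as a simple eigenvalue. Suppose that its other eigenvalues are off the imaginary axis, and that $k$ of them have positive real part. Then every invertible real matrix close enough to $A_0$ is hyperbolic of type $k$ or $k+1$. The sign of its determinant decides which.*

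*Proof.* Exactly one eigenvalue is close to $0$. It is therefore real, and it is nonzero by assumption. The other eigenvalues stay in their open half-planes. ∎

Let $P_1,\dots,P_n$ be polynomials in one variable, let $c_1,\dots,c_n$ be smooth functions, and let $\eta>0$. Consider the field
$$
\begin{aligned}
\dot x_1&=\eta\,c_1(x)\,\bigl(P_1(x_n)-x_1\bigr),\\
\dot x_i&=c_i(x)\,\bigl(P_i(x_{i-1})-x_i\bigr)\qquad(2\le i\le n).
\end{aligned}\tag{3.2}
$$
Where no $c_i$ vanishes, its singular points correspond by $t=x_1$ to the fixed points $t$ of
$$g=P_1\circ P_n\circ\dots\circ P_2 .$$
They do not depend on $\eta$.

**(3.3) Lemma.** *Consider such a singular point, with $c_1>0$ and $g'(t)\ne1$. Let $k$ be the number of negative values among $c_2,\dots,c_n$ at that point. For small $\eta$, the point is hyperbolic. Its type is $k$ if $g'(t)<1$, and $k+1$ if $g'(t)>1$.*

*Proof.* The characteristic polynomial of the linearization is
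$$(\lambda+\eta c_1)\prod_{i\ge2}(\lambda+c_i)-\eta\,c_1\cdots c_n\,g'(t).$$
For $\eta=0$ its roots are $0,-c_2,\dots,-c_n$. The determinant is $(-1)^n\eta\,c_1\cdots c_n(1-g'(t))$. We conclude by lemma 3.1. ∎

*Proof of theorem 1.1.* Let $T_m$ be the Chebyshev polynomial defined by $T_m(\cos\vartheta)=\cos m\vartheta$. Take $P_1=-T_{d_1}$ and $P_i=T_{d_i}$ for $i\ge2$. Then $g=-T_\mu$.

Put $\xi_j=\cos(j\pi/\mu)$. The polynomial $g(t)-t$ takes the value $-(-1)^j-\xi_j$ at $\xi_j$. Hence it has a root in each of the $\mu$ intervals $(\xi_{j+1},\xi_j)$, except that for even $\mu$ the last root is the endpoint $-1$.

All its roots are therefore real and simple. The sign of $g'-1$ alternates along them and is negative at the largest one. So $\lceil\mu/2\rceil$ fixed points satisfy $g'<1$, and they all lie in $(-1,1)$.

For $k<n$, take $c_1=1$ and $c_i=\pm1$, with exactly $k$ negative values. The $i$-th component of (3.2) has degree at most $d_i$, and lemma 3.3 gives $\lceil\mu/2\rceil$ points of type $k$. For $k=n$, reverse time in the example with $k=0$. ∎

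**(3.4) Corollary.** *Consider the fields with $\deg V_i\le d_i$ that point strictly inward along every facet of $[-1,1]^n$. The maximal number of sinks of such a field in this cube is exactly $\lceil\mu/2\rceil$.*

*Proof.* We may assume that the field is generic. It is homotopic to $-x$ on the boundary, so the signs of $(-1)^nJ$ at its zeros in the cube add up to $1$. Thus at most $(\mu+1)/2$ of these signs are positive.

Conversely, take the example with $k=0$ and multiply each $P_i$ by $1-\varepsilon$. The field then points strictly inward. For small $\varepsilon>0$ its sinks persist and satisfy $|x_1|<1$. The equations then give $|x_i|\le1-\varepsilon$ for $i\ge2$. ∎

**(3.5) Corollary.** *We have $S(n,d)/d^n\to1/2$ as $n+d\to\infty$ with $d\ge2$.*

*Proof.* The ratio $\Pi/d^n$ is the probability that a sum of $n$ independent variables, uniform on $\{0,\dots,d-1\}$, equals its mean. It is at most $1/d$. For each fixed $d\ge2$, it tends to $0$ as $n\to\infty$ by the central limit theorem. ∎

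**(3.6) Theorem.** *Fix $n$. Let $\rho_0,\dots,\rho_n$ be real numbers with $\sum\rho_k\le1$ such that*
$$\alpha_k=\rho_k-\rho_{k-1}+\dots+(-1)^k\rho_0$$
*is nonnegative for $k<n$ and zero for $k=n$. There are fields $V^{(d)}$ of degree at most $d$ with $m_k(V^{(d)})/d^n\to\rho_k$ for every $k$.*

*Proof.* With $\alpha_{-1}=0$, we have $\rho_k=\alpha_k+\alpha_{k-1}$. Put $\rho=\sum\rho_k=2\sum\alpha_k$. We may assume $\rho>0$.

Let $e=\lfloor\rho^{1/n}d\rfloor-1$. In (3.2), take $P_1=-T_e$ and $c_1=1$, and take $P_i=T_e$ and $c_i=t_i-x_1$ for $i\ge2$. Here
$$-1=t_1<t_2<\dots<t_n<t_{n+1}=1 ,$$
and none of $t_2,\dots,t_n$ is a fixed point of $g$.

By the proof of theorem 1.1, the $e^n$ fixed points equidistribute for the arcsine probability measure. Choose the $t_i$, depending on $d$, so that the measure of $(t_{k+1},t_{k+2})$ tends to $2\alpha_k/\rho$. By lemma 3.3, the fixed points in this interval give singular points alternately of types $k$ and $k+1$. There are $(\alpha_k+o(1))d^n$ of each type.

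Any other singular point satisfies $x_1=t_i$ for one $i\ge2$. It is then determined by $x_i$, which is a root of a nonzero polynomial of degree at most $e^{n-1}$. These $O(d^{n-1})$ points do not affect the limits. ∎

## 4. Vector fields of odd degree

Throughout this section, $n\ge3$ and $d\ge3$ is odd. The examples of section 3 have total index $0$ or $\pm1$. To gain the term $\Pi$, we make the hyperplane at infinity pass through a grid of singular points. Grids cut by hyperplanes on which $\sum x_i$ is constant also underlie the extremal examples of [Kh]. Here we must preserve stability as well.

Put
$$P(t)=\prod_{j=0}^{d-1}(t-j),\qquad R(t)=-\prod_{j=0}^{d-2}(t-j).$$
For an integer $K$ and $0<\delta<1$, define
$$
\begin{aligned}
f_i&=P(x_i)-\delta x_{i+1}\qquad(1\le i\le n-2),\\
f_{n-1}&=R(x_{n-1})+\delta x_n^2,\\
f_n&=P\bigl(x_1+\dots+x_n-K+d-\tfrac32\bigr).
\end{aligned}
$$
Let $J_f$ be the Jacobian of $f=(f_1,\dots,f_n)$.

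**(4.1) Lemma.** *For a suitable $K$ and all small $\delta$, the map $f$ has at least*
$$M=\tfrac12\bigl((d-1)d^{n-1}+\Pi-d^{n-2}\bigr)$$
*real zeros at which $x_nJ_f$ is nonzero and has the same sign.*

*Proof.* It suffices to treat $\delta=0$. The zeros are then indexed by the $a\in B$ with $a_{n-1}\le d-2$, through
$$x_i=a_i\quad(i<n),\qquad x_n=K+\tfrac12-|a| .$$
At this point the argument of $P$ in $f_n$ equals $d-1-a_n$. Since $d$ is odd, $P'$ and $R'$ have sign $(-1)^j$ at their respective root $j$. The Jacobian matrix is triangular, so $J_f$ has sign $(-1)^{|a|}$.

Write $h(t)=(1+t+\dots+t^{d-1})^{n-1}=\sum h_kt^k$. The generating function of $|a|$ over the zeros is
$$\sum g_kt^k=h(t)\,(1+t)\,(1+t^2+\dots+t^{d-3}).$$
It vanishes at $t=-1$. Hence the sum of the signs of $x_nJ_f$ is $2\sum_{k\le K}(-1)^kg_k$, whose absolute value is
$$E_K=2\sum_{j=0}^{(d-3)/2}h_{K-2j}.$$

Now $\Pi=\sum_{j=0}^{d-1}h_{s/2-j}$, and $h_k\le d^{n-2}$ for every $k$. Therefore
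$$E_{s/2}+E_{s/2-1}=2\bigl(\Pi-h_{s/2-d+1}\bigr)\ge2(\Pi-d^{n-2}).$$
One of these two values of $K$ gives $E_K\ge\Pi-d^{n-2}$. There are $(d-1)d^{n-1}$ zeros in all, which proves the lemma. ∎

Fix such $K$ and $\delta$. Introduce coordinates $(y_1,\dots,y_{n-1},w)$ by
$$x_i=y_i/w\quad(i<n),\qquad x_n=1/w .$$
Put $F_i=w^df_i$ for $i\ne n-1$, and $F_{n-1}=w^{d-1}f_{n-1}$. These are polynomials in $(y,w)$, of degree at most $d$ and $d-1$ respectively. Consider the following field, of degree at most $d$ on all of $\mathbb R^n$:
$$
\begin{aligned}
\dot y_1&=\theta y_1F_{n-1}+\eta F_n,\\
\dot y_{i+1}&=F_i\qquad(1\le i\le n-2),\\
\dot w&=\theta wF_{n-1}.
\end{aligned}\tag{4.2}
$$

**(4.3) Proposition.** *For suitable $\theta>0$ and $\eta\ne0$, the field (4.2) has at least $M$ sinks in $\{w\ne0\}$.*

*Proof.* In the coordinates $x$, and up to the positive factor $w^{d-1}$, the field is
$$\dot x_1=\eta f_n,\qquad \dot x_{i+1}=f_i-\theta x_{i+1}f_{n-1},\qquad \dot x_n=-\theta x_nf_{n-1}.$$
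At a zero given by lemma 4.1, its linearization $A$ has rows
$$\eta\,df_n,\qquad df_i-\theta x_{i+1}\,df_{n-1}\quad(1\le i\le n-2),\qquad-\theta x_n\,df_{n-1}.$$
Let $A'$ be obtained from $A$ by deleting the first row and column.

For $\theta=0$, the matrix $A'$ is triangular with diagonal $(-\delta,\dots,-\delta,0)$. For $\theta>0$, use the last row to remove $df_{n-1}$ from the other rows. This gives
$$\det A'=(-\delta)^{n-2}\,(-2\theta\delta x_n^2).$$
By lemma 3.1, all eigenvalues of $A'$ have negative real part when $\theta>0$ is small. Fix such a $\theta$, valid for all the zeros under consideration.

For $\eta=0$, the eigenvalues of $A$ are $0$ and those of $A'$. The same row operations give
$$\det A=(-1)^n\,\eta\,\theta\,x_nJ_f .$$
Take $\eta$ small, with the sign of $x_nJ_f$. By lemma 3.1, all the zeros of lemma 4.1 are sinks. ∎

It remains to produce sinks on the invariant hyperplane $\{w=0\}$.

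**(4.4) Proposition.** *Let $p$ be the point $y_1=\dots=y_{n-2}=w=0$, $y_{n-1}=-1$. The field (4.2) has arbitrarily small perturbations of degree at most $d$ with at least $d^{n-2}(d-1)/2$ sinks arbitrarily close to $p$.*

*Proof.* Put $u=1+y_1+\dots+y_{n-1}$. On $\{w=0\}$ we have $F_i=y_i^d$ for $i\le n-2$, and $F_n=u^d$. Moreover $F_{n-1}(p)$ equals $-1$ if $d>3$, and $-1+\delta$ if $d=3$. In both cases it is negative.

For $r>0$, let $P_r(t)=\prod_{j=0}^{d-1}(t-jr)$. Add $\eta\,(P_r(u)-u^d)$ to $\dot y_1$. For $2\le i\le n-2$, add
$$P_r(y_i)-y_i^d-\varepsilon y_{i+1}$$
to $\dot y_{i+1}$. On $\{y_1=w=0\}$, the singular points of the new field are the solutions of
$$P_r(u)=0,\qquad P_r(y_i)=\varepsilon y_{i+1}\quad(2\le i\le n-2).\tag{4.5}$$
The functions $y_2,\dots,y_{n-2},u$ are coordinates on this subspace. Choose $r$ small, and then $\varepsilon>0$ small. The system (4.5) has $d^{n-2}$ nondegenerate real solutions close to $p$.

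Let $q$ be one of them, and order the variables as $(y_2,w,y_3,\dots,y_{n-1},y_1)$. The differential of $F_1$ vanishes at $q$, because $d\ge3$. The linearization at $q$ is therefore lower triangular, with diagonal
$$0,\qquad\theta F_{n-1}(q),\qquad-\varepsilon,\ \dots,\ -\varepsilon,\qquad\theta F_{n-1}(q)+\eta P_r'(u(q)).$$
Since $P_r'(u(q))=O(r^{d-1})$, all entries but the first are negative for small $r$.

Let $G$ be the list of the $n-1$ components of the field other than $\dot y_2$. Since (4.5) is nondegenerate and $F_{n-1}(q)\ne0$, the functions $(G,y_1)$ are local coordinates at $q$. Near $q$, the curve $\{G=0\}$ lies in $\{w=0\}$.

Finally, add $P_\kappa(y_1)-y_1^d$ to $\dot y_2$, with $\kappa>0$ small. The point $q$ splits into the $d$ singular points
$$G=0,\qquad y_1=j\kappa\qquad(0\le j<d).$$
At these points, the differential of $\dot y_2$ equals $P_\kappa'(j\kappa)\,dy_1$ modulo $dw$, and $dw$ is proportional to the differential of $\dot w$. So the Jacobians are nonzero and alternate in sign.

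The linearizations at these points tend to the one at $q$ as $\kappa\to0$. By lemma 3.1, at least $(d-1)/2$ of the $d$ points are sinks. This holds for each of the $d^{n-2}$ points $q$. ∎

*Proof of theorem 1.2.* Take the perturbation in proposition 4.4 small enough to preserve the sinks of proposition 4.3. The number of sinks is then at least
$$M+\frac{d^{n-2}(d-1)}2=\frac{d^n+\Pi}2-d^{n-2}.$$
The upper bound is corollary 2.3. ∎

*(4.6) Remark.* For fixed $n\ge3$ and odd $d$, we have $\Pi=\gamma_nd^{n-1}+O(d^{n-2})$. Here $\gamma_n$ is the density at $n/2$ of a sum of $n$ independent variables uniform on $[0,1]$; thus $\gamma_3=3/4$ and $\gamma_4=2/3$. Consequently
$$S(n,d)=\tfrac12d^n+\tfrac12\gamma_nd^{n-1}+O(d^{n-2}).$$

## 5. Lotka–Volterra systems and multiplayer games

A *Lotka–Volterra system with growth rates of degree $d$* is a system
$$\dot y_i=y_iG_i(y),\qquad\deg G_i\le d\qquad(1\le i\le n),$$
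on the open positive orthant. The bound $d^n$ for the number of its nondegenerate equilibria is sharp, cf. [CIPZ].

A symmetric game with $d+1$ players and $n+1$ strategies is given by payoffs $\pi_0,\dots,\pi_n$. These are arbitrary homogeneous polynomials of degree $d$ in the frequencies $z_0,\dots,z_n$. Its replicator equation, on the simplex $\sum z_i=1$, is
$$\dot z_i=z_i\Bigl(\pi_i-\sum_jz_j\pi_j\Bigr).$$
The number of its nondegenerate interior equilibria is again at most $d^n$, cf. [GT].

**(5.1) Corollary.** *In either setting, the maximal number of interior sinks lies between $\lceil d^n/2\rceil$ and $(d^n+\Pi)/2$. It equals $d^n/2$ when $n$ is odd and $d$ is even. It is asymptotic to $d^n/2$ as $n+d\to\infty$ with $d\ge2$.*

*Proof.* In the coordinates $y_i=z_i/z_0$, the replicator equation becomes
$$\dot y_i=z_0^d\,y_iG_i(y),\qquad G_i(y)=(\pi_i-\pi_0)(1,y).$$
The $G_i$ are arbitrary polynomials of degree at most $d$. The common positive factor $z_0^d$ does not change the types of the equilibria. It is therefore enough to treat Lotka–Volterra systems.

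At a positive equilibrium, the Jacobian of the system has the same sign as that of $G$. The upper bound follows from corollary 2.3.

For the lower bound, put $y_i=x_i+2$. In (3.2), take $c_i=y_i$ and the Chebyshev polynomials used for theorem 1.1. This is a Lotka–Volterra system with growth rates of degree $d$. The singular points given by the fixed points of $g$ lie in $\{1\le y_i\le3\}$. By lemma 3.3, $\lceil d^n/2\rceil$ of them are sinks for small $\eta$. The asymptotic statement follows as in corollary 3.5. ∎
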